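# Horizon news, exact energy-momentum flux and the limits of mass gain for a rotating black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact flux law for the Nester–Witten energy-momentum of a dynamical horizon with arbitrary rotation. The flux is the sum of a squared shear, a squared news function and a matter term, and it is future causal under the dominant energy condition. The spin frame in this law does not keep its normalization, and we prove that this is unavoidable. To do so we find the free data of vacuum dynamical horizons and show that they approximate every history of stable, shear-free cross-sections with growing area. It follows that a continuous mass built from the data of a cross-section is non-decreasing on all vacuum dynamical horizons only if it is a function of the area. The Dougan–Mason mass can fall by any factor.

## 1 Introduction

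Wu [1] carried Bramson's frame alignment [5] from null infinity to a dynamical horizon and obtained a flux formula for the Nester–Witten energy-momentum with Dougan–Mason spinors [6]. That calculation assumes a vanishing ingoing shear and an ingoing expansion that is constant on each cross-section. Its result contains a term $\sigma\pi^2+\text{c.c.}$ of no definite sign, so mass gain does not follow from the formula alone. Wu and Wang [2] later treated non-rotating and slowly rotating horizons. The exact laws of Ashtekar and Krishnan [3] and of Ashtekar, Paraizo and Shu [4] concern area, energy and angular momentum, rather than a spinorial four-momentum.

Here we remove these restrictions and determine how far mass gain can hold. Sections 2 and 3 construct the spin frame and its energy-momentum. Section 4 gives the exact positive flux law (Theorem 1).

Section 5 gives the free data of a vacuum dynamical horizon, locally in time and without symmetry (Theorem 2). This problem was posed in [7]. Bartnik and Isenberg [8] solved the spherical case, Rácz [9] has studied the horizon constraints by evolutionary methods, and An [10] produced vacuum horizons without symmetry by gravitational collapse.

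Section 6 proves an approximate converse of the area law (Theorem 3) and deduces that area is the only monotone quantity (Theorem 4). The ideas behind it are Christodoulou's reversible transformations [11], the collars of Mantoulidis and Schoen [12], and the use of high-frequency waves to supply energy [13]. The closest recent construction is Czimek's exact vacuum gluing of Kerr spheres to extremal Kerr horizons of large mass [14]. That gluing runs along a null hypersurface. Ours is approximate, but it runs along the horizon itself and allows any increase of area, however small.

## 2 Constant spinors on quasi-local horizons

We use the GHP conventions of [15], with signature $(+,-,-,-)$ and $G=1$. All fields are smooth. Let $\mathcal H$ be a hypersurface foliated by spacelike two-spheres $S_v$, with future null normals $\ell,n$ and with $\rho=0$, $\rho'>0$. Let $X$ be tangent to $\mathcal H$ and normal to the leaves, with $X(v)=1$. We assume
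$$X=a\ell-bn,\qquad a>0,\quad b\ge0, \tag{1}$$
and put $\xi=a\ell+bn$. If $b>0$, then $\mathcal H$ is a *dynamical horizon*.

Let $q$ be the positive definite metric of a leaf. The rotation form $\omega$ is defined by $\nabla_Y\ell=\omega(Y)\ell+(\text{tangential})$ for $Y$ tangent to the leaf.

The tangential derivatives of a spinor with components $\lambda_0=\lambda_Ao^A$, $\lambda_1=\lambda_A\iota^A$ are
$$\begin{aligned}
\mathcal S&=o^A\delta\lambda_A=\eth\lambda_0+\sigma\lambda_1, &\mathcal B&=\iota^A\delta\lambda_A=\eth\lambda_1+\rho'\lambda_0,\\
\mathcal A&=o^A\bar\delta\lambda_A=\eth'\lambda_0+\rho\lambda_1, &\mathcal N&=\iota^A\bar\delta\lambda_A=\eth'\lambda_1+\sigma'\lambda_0 .
\end{aligned}\tag{2}$$
We call $\lambda_A$ *aligned* on a leaf if
$$\eth\lambda_0=0,\qquad \eth\lambda_1+\rho'\lambda_0=0. \tag{3}$$
These are the Dougan–Mason conditions $\mathcal S=\mathcal B=0$ with the shear omitted from the first. They coincide with those conditions when $\sigma=0$.

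**Lemma 1.** *The aligned spinors form a two-dimensional space $\mathbb S_v$ that depends smoothly on $v$. A non-zero aligned spinor has $\lambda_0\not\equiv0$. For $\lambda,\mu\in\mathbb S_v$, the product $\varepsilon(\lambda,\mu)=\lambda_0\mu_1-\lambda_1\mu_0$ is constant on $S_v$.*

*Proof.* Write $q=e^{2u}\mathring q$, where $\mathring q$ is the unit round metric. A boost makes $\omega$ divergence free, and then $\omega(m)=i\,\delta\chi$ for a real function $\chi$.

On type $(\pm1,0)$, the operator $\eth$ is the intrinsic one minus $\pm\frac12\omega(m)$. The factor $e^{\pm i\chi/2}$ removes this term, and conformal covariance reduces $\eth$ to the round operator. The round operator is bijective on spin weight $-\frac12$. On spin weight $\frac12$ it is onto, and its kernel consists of the $j=\frac12$ harmonics $Y$. Hence
$$\lambda_0=e^{(u+i\chi)/2}\,Y, \tag{4}$$
and $\lambda_1$ is uniquely determined by $\lambda_0$.

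Kernels of a smooth family of surjective elliptic operators vary smoothly. Finally, (3) gives $\eth\varepsilon=0$, and $\varepsilon$ has type $(0,0)$, so it is constant. ∎

To compare different leaves we need a time condition. We require $\lambda(v)\in\mathbb S_v$ and
$$\oint\overline{\eth'\mu_0}\,\Big(\iota^A\nabla_X\lambda_A-\tfrac12a\,\eth'\lambda_0\Big)dS=0\qquad\text{for all }\mu\in\mathbb S_v. \tag{5}$$
This condition is invariant under boosts and under relabelling of the leaves. Its solutions are our *constant spinors*.

**Lemma 2.** *Each aligned spinor on one leaf extends uniquely to a constant spinor on all of $\mathcal H$.*

*Proof.* Integration by parts and (3) give
$$\oint\overline{\eth'\mu_0}\,\lambda_1\,dS=\oint\rho'\lambda_0\bar\mu_{0'}\,dS. \tag{6}$$
This Hermitian form is positive definite by Lemma 1. Write $\lambda=c^i(v)e_i(v)$ in a smooth basis of $\mathbb S_v$. Then (5) is a linear ordinary differential equation for $c^i$, and the coefficient matrix of $\dot c^i$ is the invertible matrix (6). ∎

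## 3 Quasi-local energy-momentum for arbitrary rotation

The Nester–Witten integral is [16]
$$I[\lambda]=\frac1{4\pi}\oint(\bar\lambda_{1'}\mathcal A-\bar\lambda_{0'}\mathcal B)\,dS. \tag{7}$$
For an aligned spinor, (6) turns this into the expression used in [1]:
$$I[\lambda]=\frac1{4\pi}\oint\rho'|\lambda_0|^2dS. \tag{8}$$
The energy-momentum $P$ is the Hermitian form on $\mathbb S_v$ defined by (8). Hermitian forms on a two-dimensional complex space are four-vectors, and the positive semidefinite ones are the future causal vectors. This cone does not depend on $\varepsilon$, whereas the mass does. When $\varepsilon\ne0$,
$$M^2=\frac{2\det P}{|\varepsilon(\lambda,\mu)|^2}, \tag{9}$$
where the determinant is taken in the basis $\lambda,\mu$.

**Lemma 3.** *In the boost gauge of Lemma 1, with $\mathbf x\in\mathbb R^3$ the position vector on the unit sphere,*
$$M=\frac{\sqrt{E^2-|\mathbf p|^2}}{2\left|\oint\rho'e^{i\chi}dS\right|},\qquad (E,\mathbf p)=\oint\rho'e^{u}\,(1,\mathbf x)\,dS. \tag{10}$$

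*Proof.* In (4) take the standard basis $Y_1,Y_2$, for which $Y_i\bar Y_j$ is the matrix $\frac12(1+\mathbf x\cdot\boldsymbol\sigma)$, with $\boldsymbol\sigma$ the Pauli matrices. Then $\det P=(E^2-|\mathbf p|^2)/64\pi^2$.

Put $W=\lambda_0\eth'\mu_0-\mu_0\eth'\lambda_0$. By (4), $W$ is $e^{i\chi}$ times a constant of modulus $1/\sqrt2$.

The GHP commutator gives $\eth\eth'\lambda_0=-\mathcal K\lambda_0$, where the complex curvature satisfies $\oint\mathcal K\,dS=2\pi$ [15]. Using (3) and integrating by parts,
$$\oint\rho'W\,dS=\oint(\lambda_1\eth\eth'\mu_0-\mu_1\eth\eth'\lambda_0)\,dS=2\pi\varepsilon .$$
Substitution in (9) gives (10). ∎

For $\sigma=0$, (10) is the Dougan–Mason mass, which Bergqvist studied for the Kerr horizon [17].

## 4 Energy-momentum flux across the horizon

**Theorem 1.** *On every horizon satisfying (1), each constant spinor obeys*
$$\boxed{\;\frac{dI}{dv}=\frac1{4\pi}\oint\Big(a|\sigma|^2|\lambda_1|^2+b\,|\mathcal N|^2\Big)dS+\oint T_{ab}\,\xi^a\lambda^B\bar\lambda^{B'}dS\;} \tag{11}$$
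*with $\mathcal N=\eth'\lambda_1+\sigma'\lambda_0$. Under the dominant energy condition, $P(v_2)-P(v_1)$ is future causal for $v_2>v_1$. It is timelike if $\sigma\not\equiv0$ on some leaf in between.*

*Proof.* Let $\theta^{AA'}$ be the soldering form and put $F=\bar\lambda_{A'}\nabla\lambda_A\wedge\theta^{AA'}$. Then $F(m,\bar m)=\bar\lambda_{0'}\mathcal B-\bar\lambda_{1'}\mathcal A$. By Stokes' theorem,
$$\frac{dI}{dv}=-\frac1{4\pi}\oint dF(X,m,\bar m)\,dS .$$
The form $dF$ is $\nabla\bar\lambda_{A'}\wedge\nabla\lambda_A\wedge\theta^{AA'}$ plus a curvature term. By Sparling's identity [15, 16], the curvature term contains only the Einstein tensor and contributes the last integral in (11).

Put $D_0=o^A\nabla_X\lambda_A$ and $D_1=\iota^A\nabla_X\lambda_A$. On $(X,m,\bar m)$ the quadratic term has three parts, according to the vector inserted in $\theta$:
$$\begin{aligned}
X:&\quad a(|\mathcal A|^2-|\mathcal S|^2)-b(|\mathcal N|^2-|\mathcal B|^2),\\
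m:&\quad \bar{\mathcal B}D_0-\bar D_1\mathcal A,\\
\bar m:&\quad \bar D_0\mathcal B-\bar{\mathcal A}D_1 .
\end{aligned}$$
So, for any spinor field, the gravitational part of $4\pi\,dI/dv$ is
$$\oint\Big\{a|\mathcal S|^2+b|\mathcal N|^2+2\,\mathrm{Re}\Big[\bar{\mathcal A}\big(D_1-\tfrac12a\mathcal A\big)-\bar{\mathcal B}\big(D_0+\tfrac12b\mathcal B\big)\Big]\Big\}dS. \tag{12}$$
For a constant spinor we have $\mathcal B=0$, $\mathcal S=\sigma\lambda_1$ and $\mathcal A=\eth'\lambda_0$. The term in $\bar{\mathcal A}$ integrates to zero by (5) with $\mu=\lambda$. This proves (11).

Both $\xi^a$ and $\lambda^B\bar\lambda^{B'}$ are future causal, so every term of (11) is non-negative. If $\lambda\neq0$, then $\lambda_0$ has isolated zeros by (4). By (3), $\lambda_1$ then cannot vanish on an open set. The first term of (11) is therefore positive whenever $\sigma\not\equiv0$. ∎

We call $\mathcal N$ the *horizon news function*. It contains the shear $\sigma'$, whose leading coefficient at null infinity is the Bondi news. The first term of (11) has the Hawking–Hartle form [18]. Rotation enters through $\eth$ and $\eth'$, and no term of indefinite sign remains.

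On a vacuum non-expanding horizon $b=\sigma=0$, so $P$ is conserved for every foliation with $\rho'>0$. On the Vaidya horizon $r=R(v)$ one has $D_1=\dot\lambda_1+\lambda_1/4R$ and $\eth'\lambda_0=\lambda_1/2R$. There (5) says $\dot\lambda_1=0$, the product $\varepsilon$ is constant, and $M=R/2$ is the Vaidya mass.

The same proof applies to Dougan–Mason spinors, provided the operator $\lambda\mapsto(\mathcal S,\mathcal B)$ is onto on each leaf. In that case the shear term is absent from (11).

The transport (5) need not preserve $\varepsilon$. The mass of $P(v)$ measured with one fixed normalization is non-decreasing, but it can differ from the mass (9) of the leaf. The next two sections show that no other time condition can repair this.

## 5 Free data of a rotating dynamical horizon in vacuum

Put $h=2\rho'$ and define the trace-free shear tensors on a leaf by
$$\tfrac12\mathcal L_\ell q=\Sigma,\qquad \tfrac12\mathcal L_nq=\Sigma'-\tfrac12hq .$$
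Thus $|\Sigma|^2=2|\sigma|^2$. In this section $\kappa$ is defined by $\nabla_X\ell=\kappa\ell+(\text{tangential})$. With $\nabla$ now the connection of $q$ and $K$ its Gauss curvature, put
$$L=-(\nabla-\omega)^2+K,\qquad L^*=-(\nabla+\omega)^2+K .$$
We identify the leaves by the flow of $X$. The horizon equations in vacuum are [19]
$$\begin{aligned}
\dot q&=bhq+2a\Sigma-2b\Sigma', &&\text{(13a)}\\
Lb&=a|\Sigma|^2, &&\text{(13b)}\\
L^*a&=\dot h+\kappa h+b\big(|\Sigma'|^2+\tfrac12h^2\big), &&\text{(13c)}\\
\dot\omega+bh\omega&=d\kappa-\operatorname{div}(a\Sigma+b\Sigma')+\tfrac12(h\,db-b\,dh). &&\text{(13d)}
\end{aligned}$$

We need these equations to be sufficient as well as necessary. Given a solution with $a,b,h>0$, put $N=\sqrt{2ab}$ and $\nu=\partial_v/N$. Define Cauchy data $(g,k)$ on $\mathcal H$ by
$$\begin{gathered}
g=N^2dv^2+q,\qquad k|_S=j:=\big(a\Sigma+b\Sigma'-\tfrac12bhq\big)/N,\\
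k(\nu,\cdot)|_S=\omega+\tfrac12d\ln(a/b),\qquad Nk(\nu,\nu)=\kappa+\tfrac12\partial_v\ln(a/b).
\end{gathered}\tag{14}$$
Equations (13) are boost covariant and $(g,k)$ is boost invariant, so we may check the constraints in the gauge $a=b$.

Let $\Pi=\dot q/2N$, $C=\frac12\big(R_g+(\operatorname{tr}k)^2-|k|^2\big)$ and $J=\operatorname{div}_gk-d\operatorname{tr}k$. The $2+1$ decomposition gives
$$\begin{aligned}
C\pm J(\nu)={}&K-\nu\big(\operatorname{tr}(\Pi\pm j)\big)-\tfrac12|\Pi\pm j|^2-\tfrac12\big((\operatorname{tr}\Pi)^2-(\operatorname{tr}j)^2\big)\\
&+(\operatorname{tr}j\pm\operatorname{tr}\Pi)\,k(\nu,\nu)-\frac{\Delta N}N-|\omega|^2\pm\Big(\operatorname{div}\omega+\frac{2\,\omega\cdot\nabla N}N\Big),\\
NJ|_S={}&\dot\omega+N(\operatorname{tr}\Pi)\,\omega+(\operatorname{tr}j)\,dN+\operatorname{div}(Nj^\circ)-d\big(\tfrac12N\operatorname{tr}j+Nk(\nu,\nu)\big),
\end{aligned}$$
where $^\circ$ denotes the $q$-trace-free part. By (13a), $\Pi+j=\sqrt2\,\Sigma$ and $\Pi-j=-\sqrt2\,(\Sigma'-\frac12hq)$. The three expressions above then vanish exactly when (13b), (13c) and (13d) hold.

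By the local Cauchy theorem [21], a solution of (13) on an open interval is therefore a dynamical horizon in a smooth vacuum spacetime.

A pair $(q,\omega)$ is *strictly stable* if the principal eigenvalue of $L$ is positive, or equivalently if $L\psi>0$ for some $\psi>0$. In that case $L$ and $L^*$ are invertible, and their inverses send non-zero non-negative functions to positive functions [20]. By (13b), a leaf of a vacuum dynamical horizon with $\sigma\not\equiv0$ is automatically strictly stable.

Now fix the boost by $h=1$, and take $f=L^*a$ as a variable. Equation (13c) determines $\kappa=f-b(|\Sigma'|^2+\frac12)$. The other equations become
$$\boxed{\;\begin{gathered}
a=(L^*)^{-1}f,\qquad b=L^{-1}\big(a|\Sigma|^2\big),\\
\dot q=bq+2a\Sigma-2b\Sigma',\\
\dot\omega=df-b\omega-d\big(b|\Sigma'|^2\big)-\operatorname{div}(a\Sigma+b\Sigma').
\end{gathered}\;}\tag{15}$$

**Theorem 2.** *Choose a strictly stable pair $(q,\omega)$ at $v=0$, a function $f(v)$, and symmetric tensors $\Theta(v),\Theta'(v)$. Put $\Sigma=\Theta^\circ$ and $\Sigma'=\Theta'^\circ$. Then (15) has a unique smooth solution for $v$ near $0$. This solution is a vacuum dynamical horizon as long as $a>0$ and $\Sigma\not\equiv0$ on each leaf, and $f>0$ suffices for $a>0$. Locally in $v$, every vacuum dynamical horizon with $\sigma\not\equiv0$ on each leaf arises in this way.*

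*Proof.* Fix $0<\alpha<1$. For integer $r\geq2$, let $x=(q,\omega)$ lie in $E_r=C^{r,\alpha}\times C^{r-1,\alpha}$. The strictly stable pairs form an open set $U_r\subset E_r$.

On $U_r$ the operators $L,L^*:C^{r,\alpha}\to C^{r-2,\alpha}$ are invertible and depend smoothly on $x$. Hence $a,b\in C^{r,\alpha}$, and the right side $V(v,x)$ of (15) lies in $E_r$. No derivative is lost. So (15) is a smooth ordinary differential equation in a Banach space, and Picard's theorem applies.

For regularity, let $x\in E_{r+1}$ range over a set with compact closure in $U_r$. The highest derivatives of $x$ enter $L$ and $L^*$ linearly, through $K$ and $\operatorname{div}\omega$. The Schauder estimates therefore bound $a$ and $b$ in $C^{r+1,\alpha}$ by $c(1+\|x\|_{E_{r+1}})$. The product rule then gives
$$\|V\|_{E_{r+1}}\le c\,(1+\|x\|_{E_{r+1}}).$$
By Gronwall's inequality, the solution stays in $E_{r+1}$ as long as it exists in $U_r$. By induction it is smooth on its whole interval of existence.

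If $a>0$ and $\Sigma\not\equiv0$, then $b>0$, and (14) gives the horizon. For the converse, choose the gauge $h=1$ and put $f=L^*a$, $\Theta=\Sigma$, $\Theta'=\Sigma'$. ∎

Inserting $b=L^{-1}(2a|\sigma|^2)$ in (11) gives the vacuum flux on strictly stable leaves:
$$\frac{dI}{dv}=\frac1{4\pi}\oint a|\sigma|^2\Big(|\lambda_1|^2+2(L^*)^{-1}|\mathcal N|^2\Big)dS. \tag{16}$$
Thus the whole vacuum flux is a weighted integral of the squared shear, and the weight is determined on the leaf itself.

## 6 Mass gain and the area of a vacuum horizon

The *data* of a cross-section are its metric, normal connection and two null second fundamental forms. In the gauge $h=1$ they are $(q,\omega,\Sigma,\Sigma')$. Let $\mathcal D$ be the space of smooth strictly stable data on the sphere, with the $C^\infty$ topology.

**Theorem 3.** *Let $(q_*,\omega_*,0,\Sigma_*')(v)$, $0\le v\le1$, be a smooth path in $\mathcal D$ whose area $A(v)$ satisfies $\dot A>0$. For every $r$, the path can be approximated in $C^r$, uniformly in $v$ and up to diffeomorphisms of the leaves, by the data of a vacuum dynamical horizon.*

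*Proof.* **Step 1: removing symmetries.** The conformal Killing fields of $q_*(v)$ form a bundle of rank six over $[0,1]$. The pairs $(v,Z)$, with $Z\neq0$ taken up to scale, form a compact six-dimensional manifold with boundary. Such a $Z$ is a Killing field of $e^{2y}q_*(v)$ exactly when
$$Z(y)+\tfrac12\operatorname{div}Z=0. \tag{17}$$
For each $(v,Z)$, choose seven points where $Z\ne0$, and seven functions whose $Z$-derivatives at those points form an invertible matrix. The matrix remains invertible for nearby pairs. By compactness, finitely many such choices suffice. Let $\mathcal Y$ be the span of the chosen functions.

Evaluate (17) at the seven points. The solutions $(v,Z,y)$ with $y\in\mathcal Y$ then lie in finitely many manifolds of dimension $6+\dim\mathcal Y-7$. Their projections to $\mathcal Y$ have measure zero.

Choose a small $y$ outside these projections and replace $q_*$ by $e^{2y}q_*$. Strict stability and $\dot A>0$ persist, and now no $q_*(v)$ has a non-zero Killing field.

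**Step 2: a limiting system.** In this step all operators refer to $x_*=(q_*,\omega_*)$. Put $\psi_*=(L^*)^{-1}1>0$. Choose a smooth family of trace-free symmetric tensors $e(v)\not\equiv0$, scaled so that $\oint\psi_*^2|e|^2dS=\dot A$. Put $b_*=L^{-1}(\psi_*|e|^2)$. Then $\oint b_*\,dS=\dot A$.

We claim that there are smooth families of vector fields $Z$, trace-free symmetric tensors $s$ and functions $\phi$ such that
$$\begin{aligned}
\dot q_*-\mathcal L_Zq_*&=b_*q_*+2s-2b_*\Sigma_*',\\
\dot\omega_*-\mathcal L_Z\omega_*&=d\phi-b_*\omega_*-d\big(b_*|\Sigma_*'|^2\big)-\operatorname{div}(s+b_*\Sigma_*').
\end{aligned}\tag{18}$$

Write $Z=\nabla p+Z_w$, where $Z_w={*\nabla w}$ is divergence free. The trace of the first equation is $\Delta p=\frac12\operatorname{tr}\dot q_*-b_*$. It is solvable because the right side integrates to zero. The trace-free part defines $s$, which equals $-\frac12\mathcal L_{Z_w}q_*$ plus known terms.

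The second equation can then be solved for $\phi$ exactly when
$$-\mathcal L_{Z_w}\omega_*-\tfrac12\operatorname{div}\mathcal L_{Z_w}q_*+(\text{known terms})$$
is exact. On the sphere, this means that it is orthogonal to every $Z_{w'}$. Integration by parts gives a linear equation for $w$, with bilinear form
$$Q(w,w')=\oint\Big(\tfrac14\,\mathcal L_{Z_w}q_*\cdot\mathcal L_{Z_{w'}}q_*-d\omega_*(Z_w,Z_{w'})\Big)dS .$$
The associated operator has principal part $\frac12\Delta^2$, so it is elliptic of index zero. The rotation term is antisymmetric, so $Q(w,w)=0$ forces $Z_w$ to be a Killing field. By Step 1, $w$ is then constant.

The operator is therefore invertible modulo constants, and $w$ depends smoothly on $v$. This proves the claim. After pulling everything back by the flow of $-Z$, we may assume that $Z=0$ in (18).

**Step 3: circularly polarized waves.** Let $\tilde e={*e}$ be the second polarization, so that $|\tilde e|=|e|$ and $e\cdot\tilde e=0$ with respect to $q_*$. For small $\eta>0$ and large $\Omega$, solve (15) with $x(0)=x_*(0)$ and the free data
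$$f=\frac1\eta+\phi,\qquad \Theta=\eta\,\frac s{\psi_*}+\sqrt\eta\,\big(e\cos\Omega v+\tilde e\sin\Omega v\big),\qquad\Theta'=\Sigma_*' .$$
Then $a=\psi_\eta/\eta$, where $\psi_\eta=(L^*)^{-1}(1+\eta\phi)$ is evaluated at $x$. Also $df=d\phi$.

The right side of (15) is affine in $a\Sigma$ and $a|\Sigma|^2$. Averaging over the phase $\Omega v$, at fixed $(v,x)$, makes the replacements
$$a\Sigma\to\frac{\psi_\eta}{\psi_*}\,s^\circ,\qquad a|\Sigma|^2\to\psi_\eta\Big(\eta\,\frac{|s^\circ|^2}{\psi_*^2}+\tfrac12|e^\circ|^2+\tfrac12|\tilde e^\circ|^2\Big).$$
The averaged vector field $\bar V_\eta$ is smooth up to $\eta=0$. By (18), $x_*$ is an integral curve of $\bar V_0$. For small $\eta$, the integral curve $\bar x$ of $\bar V_\eta$ therefore exists on $[0,1]$ and is as close to $x_*$ in $E_{r+1}$ as we wish. Fix such an $\eta$.

The oscillating part of $V$ has zero mean in the phase. One integration by parts gives, uniformly in $v$,
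$$\int_0^v\big[V(t,\bar x(t))-\bar V_\eta(t,\bar x(t))\big]dt=O(\Omega^{-1}).$$
In a neighbourhood of the compact curve $\bar x$, the field $V$ is Lipschitz in $x$, uniformly in $\Omega$. Gronwall's inequality now shows that, for large $\Omega$, the solution of (15) exists on $[0,1]$ and lies within $O(\Omega^{-1})$ of $\bar x$.

For small $\eta$ we have $f>0$ and $\Sigma=O(\sqrt\eta)$. Moreover, $\Sigma/\sqrt\eta$ is close to $e\cos\Omega v+\tilde e\sin\Omega v$, whose pointwise norm is $|e|$. Hence $\Sigma\not\equiv0$ on every leaf. Theorem 2 gives smoothness and the vacuum spacetime. ∎

**Theorem 4.** *Let $D_0,D_1\in\mathcal D$ have areas $A_0<A_1$. There are vacuum dynamical horizons whose first and last leaves are arbitrarily close to $D_0$ and $D_1$, up to diffeomorphisms.*

*Consequently, a continuous diffeomorphism-invariant function on $\mathcal D$ is non-decreasing along all vacuum dynamical horizons with leaves in $\mathcal D$ if and only if it is a non-decreasing function of the area.*

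*Proof.* We first connect the data by a path, extending the argument of [12] to $\omega\neq0$. For $\psi>0$ and $\zeta=\omega-d\ln\psi$,
$$L\psi/\psi=K+\operatorname{div}\zeta-|\zeta|^2 .$$
With $q=e^{2u}\mathring q$, positivity of this expression reads
$$1-\mathring\Delta u+\operatorname{div}_{\mathring q}\zeta-|\zeta|_{\mathring q}^2>0 .$$
The left side is concave in $(u,\zeta)$ and equals $1$ at the origin. So $(e^{2tu}\mathring q,t\omega)$ is strictly stable for $0\le t\le1$.

By uniformization, the pairs $(q,\omega)$ of $D_0$ and $D_1$ can thus be joined, up to diffeomorphisms, by a smooth strictly stable path through $(\mathring q,0)$. Constant rescalings of $q$ preserve stability, so we can make the area grow linearly from $A_0$ to $A_1$. Apply Theorem 3 to this path, with $\Sigma_*'=0$.

It remains to adjust the shears at the two ends. Extend the free data smoothly over an interval of length $\delta$ at each end, keeping $f>0$ and moving $\Theta,\Theta'$ to the required values. If the required $\Sigma$ vanishes identically, perturb it slightly. The non-zero trace-free tensors form a connected set, so we can keep $\Sigma\not\equiv0$ throughout.

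The free data can be kept bounded in each spatial $C^r$ norm as $\delta\to0$, and (15) contains none of their $v$-derivatives. So $(q,\omega)$ changes by only $O(\delta)$. This proves the first statement.

If $\mathcal M$ is continuous, invariant and non-decreasing along these horizons, it follows that $\mathcal M(D_0)\le\mathcal M(D_1)$ whenever $A_0<A_1$. By rescaling and continuity, the same holds when $A_0=A_1$, and in that case the roles of $D_0$ and $D_1$ can be exchanged. Hence $\mathcal M$ depends only on the area. The converse follows from $\dot A=\oint bh\,dS>0$. ∎

**Corollary.** *For every $\gamma>0$ there is a vacuum dynamical horizon along which the area grows by a factor less than $1+\gamma$, while the Dougan–Mason mass and the mass (9) fall below $\gamma$ times their initial values. No transport of either spin frame that preserves $|\varepsilon|$ can have future causal flux on this horizon.*

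*Proof.* Take round spheres of slowly increasing radius $R(v)$, with $\omega=\Sigma=\Sigma'=0$ and $\rho'=e^{\Lambda vx_3}/R$ for a constant $\Lambda$. These data are strictly stable, and stability is unchanged by the boost to $h=1$. By (10), both masses equal
$$\frac R2\sqrt{1-|\mathbf c|^2},\qquad\mathbf c=\frac{\oint\rho'\,\mathbf x\,dS}{\oint\rho'\,dS}.$$
At $v=0$ we have $\mathbf c=0$. At $v=1$ we have $|\mathbf c|\to1$ as $\Lambda\to\infty$. Fix a large $\Lambda$.

At $\sigma=0$ the Dougan–Mason operator is onto with a two-dimensional kernel, by the proof of Lemma 1. Along this path $\varepsilon\neq0$. So both masses are defined and continuous near the path, and Theorem 3 gives the horizon.

Finally, adding future causal vectors in a Minkowski space with a fixed metric cannot lower the mass. This proves the last statement. ∎

## 7 Conclusion

The alignment conditions (3) and the time condition (5) give an exact energy-momentum flux law on horizons with arbitrary shape and rotation. Its gravitational part consists of the squared shear and the squared news function $\eth'\lambda_1+\sigma'\lambda_0$. It vanishes on vacuum non-expanding horizons and has no indefinite shear–rotation term.

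The frame's normalization can change along the horizon, and the Corollary shows that every positive law for these spinors must allow this. The mass gain suggested in [1] therefore does not extend to the normalized Dougan–Mason mass of a general horizon, even in vacuum. Among continuous functions of the data of a stable cross-section, only functions of the area, such as the Ashtekar–Krishnan energy $\sqrt{A/16\pi}$, have that property. This leaves room for masses that use more information, such as the monotone Bartnik-type mass of [22], which is defined from the enclosed region.

Our vacuum spacetimes are neighbourhoods of the horizon, and we do not claim asymptotically flat extensions. The end data in Theorem 4 are matched to arbitrary accuracy but not exactly.
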